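\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Rk}[1]{\medskip\noindent\textbf{Remark #1.}\ }

\begin{document}
\title{A Pointwise Proof of the Bakry-Emery Mean Curvature Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the mean curvature comparison of Wei and Wylie for
the $\infty$-Bakry-Emery Ricci tensor, with their constants, ranges and
equality case. Both estimates come from returning to the last point of the
geodesic at which the expected bound holds, and no integral formula is needed.
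For bounded $f$ the key observation is that the apparent dimension of the
geodesic spheres, plus $2f$, cannot increase while that dimension exceeds $n$.
The volume comparison follows as usual.
\end{abstract}

\section{Introduction}

Let $(M^n,g)$, $n\ge2$, be a complete Riemannian manifold carrying the measure
$e^{-f}dvol_g$, with $f$ smooth. Its Bakry-Emery Ricci tensor is
\[ \Ric_f=\Ric+\Hess f . \]
Wei and Wylie \cite{WW} showed that much of the comparison geometry of Ricci
curvature survives under a lower bound on $\Ric_f$, provided that $f$ is
bounded or its radial derivative is bounded below. Their central result is an
estimate for the weighted mean curvature $m_f=m-\partial_rf$, where $r$ is the
distance from a point $p$ and $m=\Delta r$. The purpose of this note is to
simplify its proof.

Let $\sn_H$ solve $\sn_H''+H\sn_H=0$ with $\sn_H(0)=0$ and $\sn_H'(0)=1$. For
real $d\geq n$ put
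\[ m_H^d=(d-1)\frac{\sn_H'}{\sn_H},\qquad m_H=m_H^n,\qquad
   V_H^d(r)=\int_0^r\sn_H^{d-1}(t)\,dt . \]
For integer $d$ these describe geodesic spheres and, up to a constant factor,
balls in the $d$-dimensional space form of curvature $H$. Functions on $M$ are
regarded as functions of arclength along geodesics from $p$.

\begin{theo}[Mean Curvature Comparison, {\cite[Theorem 1.1]{WW}}]\label{mean}
Let $\gamma:[0,r]\to M$ be a unit speed minimal geodesic from $p$, with
$m(r)$ defined (that is, $\gamma(r)$ is not conjugate to $p$). Suppose that
$\Ric_f(\gamma',\gamma')\ge(n-1)H$.

a) Suppose $f'\ge-a$ along $\gamma$, where $a\ge0$, and
$r\le\pi/(2\sqrt H)$ if $H>0$. Then
\[ m_f(r)\le m_H(r)+a . \]
The two sides agree exactly when every plane containing $\gamma'(t)$ has
curvature $H$ and $f(t)=f(0)-at$, for all $t\in[0,r]$.

b) Suppose $|f|\le k$ along $\gamma$, and $r\le\pi/(4\sqrt H)$ if $H>0$. Then
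\[ m_f(r)\le m_H^{n+4k}(r), \]
which for $H=0$ reads $m_f(r)\le(n+4k-1)/r$.
\end{theo}

Its first consequence concerns the weighted volume
$\vol_f(B)=\int_Be^{-f}dvol_g$.

\begin{theo}[Volume Comparison, {\cite[Theorem 1.2]{WW}}]\label{volume}
Suppose $\Ric_f\ge(n-1)H$, and let $p\in M$ and $0<r\le R$.

a) If $\partial_rf\ge-a$ on every minimal geodesic from $p$, and
$R\le\pi/(2\sqrt H)$ if $H>0$, then
\[ \frac{\vol_f(B(p,R))}{\vol_f(B(p,r))}\le e^{aR}\,\frac{V_H^n(R)}{V_H^n(r)} . \]
For $r<R$ this is an equality exactly when $a=0$ and, in $B(p,R)$, the
function $f$ is constant, the radial curvatures equal $H$, and $p$ has no cut
point.

b) If $|f|\le k$, and $R\le\pi/(4\sqrt H)$ if $H>0$, then
\[ \frac{\vol_f(B(p,R))}{\vol_f(B(p,r))}\le\frac{V_H^{n+4k}(R)}{V_H^{n+4k}(r)} . \]
\end{theo}

The proofs of Theorem~\ref{mean} known to us pass through the formula
\begin{equation}\label{old}
 \sn_H^2(r)\,\bigl(m_f-m_H\bigr)(r)\le-\int_0^r(\sn_H^2)'\,f'\,dt .
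\end{equation}
Wei and Wylie reach it by multiplying the Riccati inequality by $\sn_H^2$,
integrating, and then integrating by parts. Part b) takes a second integration
by parts, and the equality case is referred to the rigidity of the classical
comparison theorem. Their argument was prompted by Fang, Li and Zhang
\cite{FLZ}, who had the twice integrated estimate for $H=0$. The same route is
followed for vector fields by Wu \cite{Wu}. Hurtado, Palmer and Rosales
\cite[Section 3]{HPR} derive (\ref{old}) from the index lemma instead, again
integrating by parts.

Our proof does without (\ref{old}). Define the \emph{apparent dimension}
$d(t)$ by $m_f(t)=m_H^{d(t)}(t)$, so that $d(0)=n$. One differentiation shows
that
\[ d+2f\ \text{ is nonincreasing wherever }\ d>n . \]
Thus $d$ can rise above $n$ by at most twice the fall in $f$, and that fall is
at most $2k$. This is part b), and it shows where the number $n+4k$ comes
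from. Part a) is the same argument applied to $m_f-m_H$. The original proof is
already short, so the saving is in steps rather than pages: the two
inequalities need no integrating factor, integration by parts or index lemma,
and the equality case needs no earlier rigidity theorem.

\Rk{1} The starting identity (\ref{key}) below is the usual completion of the
square in the Riccati equation. It is the first step of \cite{WW} and
\cite{Wu}, with the discarded terms kept. Arguing only where a comparison
fails is a standard device for differential inequalities. Appendix~B of the
arXiv version of \cite{WW} uses it to prove a), and our proof of that
inequality is essentially the one given there. For bounded $f$, however, that
appendix obtains only an error term $4(n-1)e^{4k/(n-1)}/r$ when $H=0$, in
place of $4k/r$. Our contribution is the quantity $d+2f$, which makes this
elementary method yield b) at full strength. We have not seen it used before.

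\Rk{2} The equality clause in Theorem~\ref{volume} is worded more carefully
than in \cite{WW}. The inequality is strict when $a>0$, and flat tori show
that cut points must be excluded.

\medskip
Section~\ref{sec-mean} contains the whole proof of Theorem~\ref{mean}.
Section~\ref{sec-vol} deduces Theorem~\ref{volume} by the Bishop-Gromov
argument. Section~\ref{sec-rem}, which is not needed for either theorem, shows
that the same reasoning lowers the constant $4k$ when $H\le0$.

\section{Mean Curvature Comparison}\label{sec-mean}

We begin with the calculus fact that drives both estimates.

\begin{lem}\label{last}
Let $v,h$ be continuous on $[0,r]$ and differentiable on $(0,r)$, with
$v(0)\le0$. If $(v+h)'\le0$ wherever $v>0$, then $v(r)\le\max h-h(r)$.
\end{lem}

\begin{proof}
Let $t_0$ be the last point of $[0,r]$ with $v(t_0)\le0$. Then $v+h$ is
nonincreasing on $[t_0,r]$, so $v(r)+h(r)\le v(t_0)+h(t_0)\le\max h$.
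\end{proof}

The only geometric input is the Jacobi equation. In a parallel orthonormal
frame of $\gamma'^\perp$, let $K$ be the matrix of the curvature operator
$X\mapsto R(X,\gamma')\gamma'$, and let $Y''+KY=0$, $Y(0)=0$, $Y'(0)=I$. The
shape operator of the geodesic spheres is the symmetric matrix $S=Y'Y^{-1}$,
and $m=\tr S$. Put $c=\sn_H'/\sn_H$. Then
\begin{equation}\label{ric}
 S'=-S^2-K,\qquad c'=-c^2-H,
\end{equation}
and $S=t^{-1}I+O(t)$, $c=t^{-1}+O(t)$ as $t\to0$.

\begin{proof}[\textbf{Proof of Theorem~\ref{mean}}]
Let $u=m_f-m_H=\tr(S-cI)-f'$. It extends continuously to $t=0$, with
$u(0)=-f'(0)$. Write $S^2-c^2I=(S-cI)^2+2c(S-cI)$ and take the trace in
(\ref{ric}). This gives
\begin{equation}\label{key}
 u'+2c\,(u+f')=-D,\qquad
 D=|S-cI|^2+\Ric_f(\gamma',\gamma')-(n-1)H\ \ge\ 0 .
\end{equation}

\smallskip\noindent\textbf{Part a).} The restriction on $r$ gives $c>0$ on
$(0,r)$. Wherever $u>a$ we have $u+f'>0$, hence $u'\le0$ by (\ref{key}). Since
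$u(0)\le a$, Lemma~\ref{last} with $v=u-a$ and $h=0$ gives $u(r)\le a$.

\smallskip\noindent\textbf{Part b).} The restriction on $r$ gives $c>0$ and
$c^2\ge H$ on $(0,r]$. Let $v=u/c$, which is the excess dimension $d-n$. Then
$v(0)=0$, and by (\ref{ric}) and (\ref{key}),
\[
 (v+2f)'=\frac{u'+2cf'}{c}+\Bigl(1+\frac H{c^2}\Bigr)u
 \ \le\ -\Bigl(1-\frac H{c^2}\Bigr)u .
\]
The right side is nonpositive wherever $v>0$. Lemma~\ref{last} with $h=2f$
gives $v(r)\le4k$, that is, $m_f(r)\le(n-1+4k)\,c(r)$.

\smallskip\noindent\textbf{Equality in a).} The function $w=a-u$ is
nonnegative by a), and (\ref{key}) says
\[ w'+2cw=D+2c\,(f'+a)\ \ge\ 0 . \]
So $\sn_H^2\,w$ is nondecreasing. If $w(r)=0$, it follows that $w\equiv0$, and
therefore $D\equiv0$ and $f'\equiv-a$. In particular $S=cI$, and (\ref{ric})
gives $K=HI$. Conversely, if $K=HI$ and $f'\equiv-a$, then $Y=\sn_HI$, so
$S=cI$ and $u\equiv a$.
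\end{proof}

\section{Volume Comparison}\label{sec-vol}

For a unit vector $\theta\in T_pM$, let $\tau(\theta)\in(0,\infty]$ be the
distance to the cut point in the direction $\theta$. Recall that $\tau$ is
continuous and that the cut locus has measure zero. Set
$\mathcal A_f(t,\theta)=e^{-f}\det Y$ for $t<\tau(\theta)$, and
$\mathcal A_f(t,\theta)=0$ otherwise. Then
\[
 \vol_f(B(p,\rho))=\int_0^\rho\!\int_{S^{n-1}}\mathcal A_f\,d\theta\,dt,
 \qquad (\log\mathcal A_f)'=m_f\quad\text{for }t<\tau(\theta).
\]

\begin{proof}[\textbf{Proof of Theorem~\ref{volume}}]
Take $\omega=e^{at}\sn_H^{n-1}$ in case a) and $\omega=\sn_H^{n+4k-1}$ in case
b). (In case a), comparing opposite directions at $p$ shows that $a\ge0$.)
Theorem~\ref{mean} says $m_f\le(\log\omega)'$. Hence $\mathcal A_f/\omega$ is
nonincreasing on $(0,R)$ for each $\theta$, and so is
$Q(t)=\int_{S^{n-1}}(\mathcal A_f/\omega)\,d\theta$. The quotient
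$\vol_f(B(p,\rho))/\int_0^\rho\omega$ is the average of $Q$ over $(0,\rho)$
with respect to $\omega\,dt$, so it is nonincreasing in $\rho$. Thus
\begin{equation}\label{ratio}
 \frac{\vol_f(B(p,R))}{\vol_f(B(p,r))}\le\frac{\int_0^R\omega}{\int_0^r\omega}.
\end{equation}
This is b). It also gives a), because $\int_0^R\omega\le e^{aR}V_H^n(R)$ and
$\int_0^r\omega\ge V_H^n(r)$.

The last two inequalities are strict if $a>0$. So suppose that $a=0$, $r<R$,
and equality holds in a). Two different averages of the monotone function $Q$
then agree, which forces $Q$ to be constant on $(0,R)$. In every direction
$\mathcal A_f/\omega$ is nonincreasing with limit $e^{-f(p)}$ at $t=0$. Hence,
for each $t<R$, it equals $e^{-f(p)}$ for almost every $\theta$. By continuity
$\tau\ge R$ and $\mathcal A_f=e^{-f(p)}\omega$ throughout the ball. So
$m_f=m_H$ there, and the equality case of Theorem~\ref{mean} shows that $f$ is
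constant and the radial curvatures equal $H$. Conversely, the stated
conditions give $\mathcal A_f=e^{-f(p)}\omega$ on the ball, and hence
equality.
\end{proof}

\section{Remarks}\label{sec-rem}

The proof of Theorem~\ref{mean} b) used the bound on $f$ only in its last
line. What it shows is that $d(r)\le n+2(\max_{[0,r]}f-f(r))$, an estimate
that can also be read from the twice integrated formula of \cite{WW}. The
coefficient $2$ is not forced on us, and varying it improves the constant.

\begin{prop}
In Theorem~\ref{mean} b), if $H\le0$, then $4k$ may be replaced by
\[ q=2k+\tfrac12\Bigl(\sqrt{N^2+8Nk}-N\Bigr),\qquad N=n-1 . \]
Here $q<4k$ for $k>0$, and $q/k\to2$ as $k\to\infty$.
\end{prop}

\begin{proof}
Fix $\lambda>1$. Put $\nu=m_f/c$, so that $\nu(0)=N$, and put
$\nu_\lambda=N\lambda^2/(4(\lambda-1))\ge N$. From (\ref{ric}) and
$|S-\frac\lambda2cI|^2\ge0$ we get
$m_f'\le-\lambda cm+\frac14N\lambda^2c^2-NH$. Since $m=c\nu+f'$ and
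$c\nu'=m_f'+(c^2+H)\nu$, this becomes
\[ c\,(\nu+\lambda f)'\le-(\lambda-1)c^2(\nu-\nu_\lambda)+H(\nu-N). \]
The right side is nonpositive wherever $\nu>\nu_\lambda$. Lemma~\ref{last}
with $v=\nu-\nu_\lambda$ and $h=\lambda f$ gives
$\nu(r)\le\nu_\lambda+2\lambda k$. For $\lambda=1+\sqrt{N/(N+8k)}$ this bound
equals $N+q$.
\end{proof}

By the argument of Section~\ref{sec-vol}, the same replacement can be made in
Theorem~\ref{volume} b) when $H\le0$. We do not claim that $q$ is optimal.

\end{document}
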